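# Almost complete intersections of codimension at most five have rational Poincaré series

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $R$ be a Cohen–Macaulay local ring which is an almost complete intersection of codimension at most five. We prove that the Poincaré series of all finitely generated $R$-modules are rational functions with a common denominator. No grading is needed and the characteristic is arbitrary. The result was known in codimension at most three, and in codimension four when $2$ is a unit. The proof shows that certain non-zero products in the Tor-algebra of $R$, or of a ring linked to $R$, give rise to a graded deformation.

## 1. Introduction.

Let $R$ be a commutative Noetherian local ring with residue field $k$. The Poincaré series of a finitely generated $R$-module $N$ is
$$P^R_N(t)=\sum_i\dim_k\operatorname{Tor}^R_i(N,k)\,t^i .$$
Serre and Kaplansky asked whether $P^R_k(t)$ is always rational, and Anick [An] showed that it need not be. The problem then became to find out how far from a complete intersection rationality persists. Write the completion of $R$ as $Q/I$, where $(Q,\mathfrak m)$ is regular and $I\subseteq\mathfrak m^2$. We call $R$ an *almost complete intersection of codimension $n$* if $I$ is perfect of grade $n$ and is minimally generated by $n+1$ elements.

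For $n\le 3$, rationality was proved by Avramov, Kustin, and Miller [AKM]. For $n=4$ it was proved by Kustin and Palmer Slattery [KP], provided $2$ is a unit. Their proof uses a DG-algebra structure on the minimal resolution of $Q/I$ [P, K2] and a classification of the possible Tor-algebras [K1]. Rings defined by $n+1$ general quadrics are treated in [D]. To our knowledge, codimension four in residue characteristic two, and codimension five in every characteristic, have remained open.

We settle both cases in Theorem 3.2. The proof needs neither a multiplication on the minimal resolution nor a classification of Tor-algebras. We make no claim about $n\ge 6$.

The central result is Proposition 5.1. It turns a suitable non-zero product in $\operatorname{Tor}^Q_4(Q/I,k)$ into a graded deformation of $I$ whose resolution is known in low weights. The duality of Section 4 then determines the high weights. This disposes of three of the four cases of Theorem 3.3; see Section 6. In the fourth case there are no such products. There we apply Proposition 5.1 to almost complete intersections which are two links away from $I$; see Sections 7 and 8.

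## 2. Conventions and elementary facts.

**2.1.** DG-algebras are non-negatively graded and strictly graded-commutative. A *Tate resolution* is a free resolution obtained by adjoining exterior and divided power variables, finitely many in each degree. For subspaces $U$ and $U'$, we write $UU'$ for the span of all products; powers $U^i$ have the same meaning. The $k$-dual of $U$ is $U^*$.

**2.2.** Let $B$ be a DG-algebra with $\operatorname H_0(B)=k$. A *trivial Massey operation* on $B$ is a function $\mu$ from the finite sequences in a homogeneous basis of $\operatorname H_{\ge1}(B)$ to $B$, such that $\mu(h)$ is a cycle which represents $h$, and
$$\partial\mu(h_1,\dots,h_p)=\sum_{i=1}^{p-1}(-1)^{1+\deg\mu(h_1,\dots,h_i)}\mu(h_1,\dots,h_i)\,\mu(h_{i+1},\dots,h_p).$$
Put $B\{1\}=B$, and obtain $B\{r+1\}$ from $B\{r\}$ by adjoining variables which kill a basis of $\operatorname H_r(B\{r\})$. We say that $B$ has *level at most $s$* if $B\{r\}$ admits a trivial Massey operation for some $r\le s$. This property depends only on the quasi-isomorphism class of $B$; see [Av1].

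A local ring $R$ is *generalized Golod of level at most $s$* if the Koszul complex on a minimal generating set of its maximal ideal has level at most $s$. Avramov [Av2] proved that for such a ring there is a non-zero polynomial $d(t)\in\mathbb Z[t]$ with $d(t)P^R_N(t)\in\mathbb Z[t]$ for every finitely generated $R$-module $N$.

The following criterion is standard; compare [LA, RS].

**Observation 2.3.** *Suppose that every class in $\operatorname H_{\ge1}(B)$ is represented in a set $\mathcal Z$ of cycles. Suppose that $\mathcal W$ is a graded subgroup of $B$ with $\mathcal Z\mathcal Z\subseteq\partial\mathcal W$ and $\mathcal W\mathcal Z=\mathcal W\mathcal W=0$. Then $B$ admits a trivial Massey operation.*

*Proof.* Choose $\mu(h)$ in $\mathcal Z$ and $\mu(h,h')$ in $\mathcal W$. Let $\mu$ vanish on longer sequences. ∎

For the rest of the paper, $(Q,\mathfrak m,k)$ is a regular local ring.

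**2.4.** Let $\mathfrak a$ be an ideal of grade five. By prime avoidance, any sequence of at most five elements of $\mathfrak a$ can be made regular by adding elements of $\mathfrak m\mathfrak a$. An initial segment which is already regular need not be changed.

**2.5.** Let $\mathfrak a$ be a perfect ideal of grade five. A *graded deformation* of $\mathfrak a$ consists of

- a polynomial ring $P=Q'[u_1,\dots,u_s]$, where $Q'$ is a polynomial ring over $Q$ localized at the ideal generated by $\mathfrak m$ and the variables, $Q'$ has *weight* zero, and each $u_i$ has weight one;
- a $Q$-algebra map $P\to Q$, called *specialization*, which sends every variable into $\mathfrak m$; and
- a homogeneous ideal $\mathfrak a_u$ of $P$ with $\mathfrak a_uQ=\mathfrak a$ and $\operatorname{Tor}^P_1(P/\mathfrak a_u,Q)=0$.

The kernel of $P\to Q$ is generated by a regular sequence, so the higher Tor modules vanish as well. Thus $\mathfrak a_u$ is perfect of grade five, and a homogeneous Tate resolution of $P/\mathfrak a_u$ specializes to a Tate resolution of $Q/\mathfrak a$. In particular, $\operatorname{Tor}^Q(Q/\mathfrak a,k)$ acquires a grading by weight. The superscript $[w]$ denotes the component of weight $w$.

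Suppose that five homogeneous elements $x_u$ of $\mathfrak a_u$ specialize to a regular sequence $x$ with $(x)\neq\mathfrak a$. Then $(x_u):\mathfrak a_u$ is a graded deformation of $(x):\mathfrak a$, because the mapping cone resolution of a link [PS2] specializes. Deformations of links are studied in [HU].

## 3. The main theorem.

**Data 3.1.** Let $I$ be a perfect ideal of grade five in $Q$ which is minimally generated by six elements. Let $E$ be a free module of rank six, $f:E\to Q$ be a map with image $I$, and $K=\bigwedge E$ be the Koszul complex of $f$. Let $F$ be a Tate resolution of $Q/I$ obtained from $K$ by adjoining variables of degree at least two. Put
$$A=F\otimes_Qk\qquad\text{and}\qquad H=\operatorname H(A)=\operatorname{Tor}^Q(Q/I,k).$$

Notice that $H_1=E\otimes k$ and that every element of $A_2$ is a cycle. Different choices of $F$ give quasi-isomorphic algebras $A$. We do not require $I\subseteq\mathfrak m^2$. When that inclusion holds, $A$ is quasi-isomorphic to the Koszul complex on a minimal generating set of the maximal ideal of $Q/I$.

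**Theorem 3.2.** *Let $R$ be an almost complete intersection of codimension at most five. Then $R$ is generalized Golod of level at most three, and of level at most two if its residue field has characteristic two. In particular, there is a non-zero polynomial $d(t)\in\mathbb Z[t]$ such that $d(t)P^R_N(t)\in\mathbb Z[t]$ for every finitely generated $R$-module $N$.*

In Section 9 we deduce Theorem 3.2 from the next result.

**Theorem 3.3.** *Adopt Data 3.1. One of the following holds:*

1. *$H_1^4\ne0$;*
2. *$H_1^4=0$, $H_1^2H_2\neq0$, and $T^2\in H_1^2T$ for all $T\in H_2$;*
3. *$H_1^4=0$, and $T^2\notin H_1^2T$ for some $T\in H_2$;*
4. *$H_1^2H_2=0$, and $T^2=0$ for all $T\in H_2$.*

*The level of $A$ is at most three in case (3), and at most two in the other cases.*

The list is clearly exhaustive. Case (3) cannot occur in characteristic two, because $T^2=2T^{(2)}$.

**3.4.** We have $A\{2\}=A\otimes_k\Gamma$, where $\Gamma$ is the divided power algebra on six variables of degree two. The differential is $\partial+\varepsilon$, with $\varepsilon=\sum_a e_a\otimes\partial_a$. Here $e_0,\dots,e_5$ is a basis of $H_1$, and the $\partial_a$ are the partial derivatives on $\Gamma$.

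A cycle in $A_{\ge i}\otimes\Gamma$ has a *leading term* in $H_i\otimes\Gamma$, which is killed by $\varepsilon$. If the leading term lies in $\varepsilon(H_{i-1}\otimes\Gamma)$, then the cycle is homologous to a cycle in $A_{\ge i+1}\otimes\Gamma$. The same holds with any DG $A$-module in place of $A$.

We often replace $A$ by its quotient by an acyclic DG-ideal. In particular, we may arrange that $A_i=0$ for $i>5$.

## 4. Duality.

The only non-zero homology modules of $K$ are $Q/I$ and $\omega=\operatorname H_1(K)$. Put
$$V=\operatorname{Tor}^Q(\omega,k),$$
and let $\alpha:\bigwedge H_1\to H$ be the multiplication map. The next lemma and its proof also apply to a graded deformation of $I$. In that case $\nu$ denotes the weight of the generator of $K_6$. The proof uses the adjoint of the comparison map, as in [BE, K4].

**Lemma 4.1.**

(a) *There are isomorphisms $V_i\cong H_{5-i}^*$ which respect the action of $H$. In the graded case, $V^{[w]}$ is dual to $H^{[\nu-w]}$.*

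(b) *There is an exact sequence*
$$\cdots\to V_{i-1}\xrightarrow{\ \beta\ }\textstyle\bigwedge^iH_1\xrightarrow{\ \alpha\ }H_i\xrightarrow{\ \delta\ }V_{i-2}\to\cdots$$
*whose maps are linear over $\bigwedge H_1$, up to sign. The map $\beta$ is the transpose of $\alpha$ with respect to the pairing into $\bigwedge^6H_1$.*

(c) *If $T\in F_2$, then $\delta(T)$ is the class of $\partial T$ in $V_0=\omega\otimes k$, and $\delta(T^{(2)})=T\delta(T)$. Hence $\delta(TT')=T\delta(T')+T'\delta(T)$ for $T,T'\in H_2$.*

*Proof.* Let $L$ be the DG $F$-module with $L_i=\operatorname{Hom}(F_{6-i},K_6)$. Restriction to $K$, followed by Poincaré duality for $K$, gives a map $\beta:L\to K$ of DG $K$-modules. Since $I$ is perfect, $L$ has homology only in degree one. The complex $F/K$ has homology $\omega$, in degree two, and $\operatorname{Ext}^i(\omega,Q)=0$ for $i\le4$. Therefore $\beta$ induces an isomorphism $\operatorname H_1(L)\to\omega$.

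It follows that $L$ is a shifted free resolution of $\omega$, which proves (a). It also follows that $L\to K\to F\to\Sigma L$ is an exact triangle in the derived category of $K$. Tensor with $k$ to obtain (b).

For (c), let $\mathcal T=K\langle T\rangle$. Differentiation with respect to $T$ gives an exact sequence $0\to K\to\mathcal T\to\Sigma^2\mathcal T\to0$, and hence an exact triangle
$$\Sigma\mathcal T\xrightarrow{\ \gamma\ }K\to\mathcal T\to\Sigma^2\mathcal T .$$
The homology of $\Sigma\mathcal T$ lies in degrees at least one, and that of $K$ lies in degrees at most one. So a morphism $\Sigma\mathcal T\to K$ is determined by its effect on $\operatorname H_1$.

Choose a cycle $\eta\in L_1$ with $\beta(\eta)=\gamma(1)$ in $\omega$. Then $\gamma$ is the composition of $a\mapsto a\eta$ with $\beta$. Complete this square to a morphism of triangles. The third map $\mathcal T\to F$ is the natural one, because it is determined by its effect on $\operatorname H_0$. Thus, with the appropriate choice of sign for $\delta$, we have $\delta(T)=\eta$ and $\delta(T^{(2)})=T\eta$ after tensoring with $k$. ∎

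**4.2.** We record four consequences.

(i) The map $\alpha$ is injective in degree $i$ and weight $w$ if and only if it is zero in degree $6-i$ and weight $\nu-w$. In particular, $H_1^5=0$; and $\bigwedge^2H_1\to H_2$ is injective if $H_1^4=0$.

(ii) The map $\delta:H_2\to V_0$ is onto. So $H_1^2H_2=0$ implies $H_1^2V_0=0$, and therefore $H_1^2H_3=0$.

(iii) Put $\bar H=\operatorname{coker}\alpha$. Then $\delta$ identifies $\bar H$ with $\ker\beta=\bar H^*$. Thus $\bar H_i^{[w]}$ is dual to $\bar H_{7-i}^{[\nu-w]}$.

(iv) Every class of positive degree in $\operatorname H(A\otimes\Gamma)$ is represented in $A_{\ge1}\otimes\Gamma$. If $H_1^4=0$, then it is represented in $A_{\ge2}\otimes\Gamma$. This follows from 3.4 and (i), because $(\bigwedge H_1\otimes\Gamma,\varepsilon)$ resolves $k$.

## 5. A non-zero product in degree four produces a graded deformation.

Algebras of the form $K\langle T\rangle$ are used in [K3] to resolve the Huneke–Ulrich almost complete intersections. In the next result they describe the low weights of a deformation of $I$.

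**Proposition 5.1.** *Adopt Data 3.1. Let $j\in\{0,1,2\}$, $m=j+1$, and $E=Y\oplus E'$ with $\operatorname{rank}E'=2m$. Assume that $f$ carries a basis of $Y$ to a regular sequence, and let $\mathbf y\in K_{4-2j}$ be the product of this basis. Let $T\in F_2$, and assume that*
$$\mathbf yT^{(j)}\notin\sum_{i<j}H_1^{4-2i}\,T^{(i)}\qquad\text{in }H_4 .$$
*Then $I$ has a graded deformation $I_u$ with the following properties.*

(a) *The ideal $I_u$ is the image of a map $f_u:E\otimes P\to P$. On $Y$ one has $f_u=f$. On $E'$ the values of $f_u$ have weight one and specialize to those of $f$, modulo $f(Y)$.*

(b) *Some Tate resolution of $P/I_u$ agrees with $K_u\langle T_u\rangle$ in weights less than $m$. Here $K_u$ is the Koszul complex of $f_u$, the variable $T_u$ has degree two and weight one, and the $E'$-component of $\partial T_u$ specializes to that of $\partial T$.*

*Proof.* Put $C=Q/f(Y)$. Let $f':E'\otimes C\to C$ be induced by $f$, and let $\sigma\in E'\otimes C$ be the image of $\partial T$. Then $f'(\sigma)=0$, and the image of $f'$ has grade $2m-1$.

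*Step 1. We may assume that the coordinates of $\sigma$ generate an ideal of grade at least $2m-1$.*

Let $\{e_a\}$ be a basis of $E'$. Adjoin variables $v_{ab}$ of weight zero to $Q$, for $a<b$, and localize. These variables will be specialized to zero. Replace $T$ by $T+\sum v_{ab}e_ae_b$. The hypotheses are unchanged.

Consider a prime of $C$ which contains the coordinates of the new $\sigma$. If it contains the image of $f'$, then its height is at least $2m-1$. If it avoids some $f'(e_a)$, then the $2m-1$ coordinates with index $b\ne a$ form a regular sequence locally, because they may be solved for the variables $v$ which involve the index $a$.

*Step 2. Let $h_1,\dots,h_s$ generate $Z=\{h\in\operatorname{Hom}(E',C)\mid h(\sigma)=0\}$. Then $f'=\sum c_ih_i$ with all $c_i\in\mathfrak m$.*

Choose $\lambda\in H_4^*$ with $\lambda(\mathbf yT^{(j)})=1$ which vanishes on $\sum_{i<j}H_1^{4-2i}T^{(i)}$. The complex $F$ is homotopy equivalent to a minimal complex of length five. Hence $\lambda$ lifts to a map $\varphi:F_4\to Q$ with $\varphi\partial=\sum b_l\xi_l$, where $b_l\in\mathfrak m$ and each $\xi_l:F_5\to Q$ satisfies $\xi_l\partial=0$.

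Evaluate on $\mathbf yeT^{(j)}$, for $e\in E'$. In $C$ we obtain
$$\varphi(\mathbf yT^{(j)})\,f'(e)=\varphi(\mathbf ye\sigma T^{(j-1)})+\sum_l b_l\,\xi_l(\mathbf yeT^{(j)}),$$
where the first term on the right is absent if $j=0$. The coefficient on the left is a unit.

The alternating form $(e,e')\mapsto\varphi(\mathbf yee'T^{(j-1)})$ has values in $\mathfrak m$. So the first term on the right, as a function of $e$, lies in $\mathfrak mZ$. Each function $e\mapsto\xi_l(\mathbf yeT^{(j)})$ lies in $Z$, because $\xi_l\partial(\mathbf yT^{(j+1)})=0$. Thus $f'\in\mathfrak mZ$.

*Step 3. The map $f'_u=\sum u_ih_i$, with the specialization $u_i\mapsto c_i$, defines a graded deformation.*

The required vanishing of $\operatorname{Tor}_1$ says that every syzygy $z_1$ of $f'$ lifts to a syzygy of $f'_u$. Let $\partial$ and $\partial_u$ be the Koszul differentials of $f'$ and $f_u'$ on $\bigwedge E'$, over $C$ and $C[u]$, respectively. Both anticommute with multiplication by $\sigma$. The differential $\partial$ is exact in degrees at least two. By Step 1, multiplication by $\sigma$ is exact in degrees at most $2m-2$.

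The first exactness statement yields elements $z_3,\dots,z_{2m-1}$, of the indicated odd degrees, with $\sigma z_i=\partial z_{i+2}$ and $\sigma z_{2m-1}=0$. We construct lifts $\tilde z_i$ with $\sigma\tilde z_i=\partial_u\tilde z_{i+2}$ by descending induction, starting with $\tilde z_{2m-1}=z_{2m-1}$.

Given $\tilde z_{i+2}$, we have $\sigma\,\partial_u\tilde z_{i+2}=-\partial_u(\sigma\tilde z_{i+2})=0$. So $\partial_u\tilde z_{i+2}=\sigma\tilde z_i$ for some $\tilde z_i$. The specialization of $\tilde z_i$ differs from $z_i$ by an element which is killed by $\sigma$; subtract that element from $\tilde z_i$. At the end, $\sigma\,\partial_u\tilde z_1=0$, and therefore $\partial_u\tilde z_1=0$.

Lift the $h_i$ to $Q$ in order to define $f_u$. This proves (a).

*Step 4. Proof of* (b).

Give $Y$ weight zero and $E'$ weight one. Since $f'_u(\sigma)=0$, there is a cycle of weight one in $(K_u)_1$ with the same $E'$-component as $\partial T$. Adjoin $T_u$ to kill it. The algebra $K_u\langle T_u\rangle$ is quasi-isomorphic to $(C[u]\otimes\bigwedge E')\langle T_u\rangle$, in which $\partial T_u=\sigma$.

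The latter complex is acyclic at each prime of $C$ at which $\sigma$ is unimodular. Indeed, there $\sigma$ is part of a basis of $E'$, and $f'_u$ carries the rest of that basis to part of a basis of the linear forms in $u$.

The component of weight $w<m$ is a complex of finite free $C$-modules of length at most $2m-2$. It is acyclic by Step 1 and the acyclicity lemma [PS1]. So $K_u\langle T_u\rangle$ extends to a Tate resolution by means of variables of weight at least $m$. ∎

When we use Proposition 5.1, we compute $A$ from the resolution in (b). We then write $T$ for $T_u$, and $Y,E'$ for $Y\otimes k,E'\otimes k$. If $j=2$, then the class of $T$ in $H_2$ has not changed.

**Corollary 5.2.** *In the situation of Proposition 5.1, the following hold.*

(a) *$H^{[w]}=0$ for $w\ge2m$.*

(b) *If $m=2$, then $H^{[3]}$ is a free $\bigwedge Y$-module on one generator of degree three.*

(c) *If $m=3$, then $H^{[1]}=H_1\oplus kT$; the space $H^{[5]}$ is one-dimensional and dual to $k\delta(T)$; and multiplication $H^{[1]}\times H^{[4]}\to H^{[5]}$ is a perfect pairing. In particular, $H^{[4]}$ lies in degrees three and four, no non-zero element of $H_4^{[4]}$ is killed by $H_1$, and*
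$$H_2=kT\oplus H_1^2\oplus H_2^{[3]}.$$

*Proof.* Here $\nu=2m$. In weights less than $m$, the algebra $A$ is $(\bigwedge H_1)\langle T\rangle$ with zero differential. So $\alpha$ is injective in these weights, and it is zero in weights greater than $m$, by 4.2(i). By 4.2(iii), $H^{[w]}$ is dual to $\bar H^{[2m-w]}$ for $w>m$.

The space $\bar H$ vanishes in weights at most zero, which gives (a). If $m=2$, then $\bar H^{[1]}=(\bigwedge Y)T$, which gives (b). If $m=3$, then $\bar H^{[1]}=kT$ and $\bar H^{[2]}=H_1T\oplus kT^{(2)}$. By Lemma 4.1, $\delta(eT)=\pm e\delta(T)$ and $\delta(T^{(2)})=T\delta(T)$. This gives (c). ∎

## 6. The first three cases of Theorem 3.3.

**Observation 6.1.** *In the situation of Proposition 5.1, suppose that $m=1$, or that $m=2$ and $H_1^4=0$. Put $B=\bigwedge E'/(E')^m$, and let $\mathfrak a$ be a DG-ideal of $A$ with $A/\mathfrak a=\bigwedge Y\otimes B$. Then every class of positive degree in $\operatorname H(A\otimes\Gamma)$ is represented in $\mathfrak a\otimes\Gamma$.*

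*Proof.* By 4.2(iv), the class maps to zero in $\operatorname H(B\otimes\Gamma)$. The map
$$\operatorname H(\textstyle\bigwedge Y\otimes B\otimes\Gamma)\to\operatorname H(B\otimes\Gamma)$$
is injective by the Künneth formula, since $\bigwedge Y$ together with its divided power variables resolves $k$. So the class maps to zero in $\operatorname H((A/\mathfrak a)\otimes\Gamma)$. ∎

**6.2.** *Case (1).* Choose four elements of $H_1$ with non-zero product, and lift them as in 2.4. Apply Proposition 5.1 with $j=0$ and $T=0$. By Corollary 5.2(a), we may assume that $A=\bigwedge Y\oplus A^{[1]}$. Every class of positive degree is represented in $A^{[1]}\otimes\Gamma$, by Observation 6.1. This ideal has square zero, so Observation 2.3 applies. ∎

**6.3.** *Case (2).* Choose a non-zero product $y_1y_2T$ in $H_1^2H_2$, and apply Proposition 5.1 with $j=1$. We may assume that $A$ vanishes in weights greater than three and in degrees greater than five.

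We may also assume that $T^2=0$ in $H$. This is automatic in characteristic two. Otherwise $T^2=2bT$ for some $b\in H_1^2$, which may be taken to have weight one, and we replace $T$ by $T-b$. Write $T^2=\partial\tau$, with $\tau\in A_5$.

Apply Observation 6.1 to $\mathfrak a=(\bigwedge Y)T\oplus A^{[2]}\oplus A^{[3]}$. If $y\in Y$, then $yT^2=-\partial(y\tau)=0$. So the product of two cycles in $\mathfrak a\otimes\Gamma$ has the form $T^2\otimes\gamma+z$, with $z\in A^{[3]}_{\ge4}\otimes\Gamma$.

The first summand is the boundary of $\tau\otimes\gamma$. Hence $z$ is a cycle in the subcomplex $A^{[3]}\otimes\Gamma$. By Corollary 5.2(b), the complex $(H^{[3]}\otimes\Gamma,\varepsilon)$ is exact at $H_4^{[3]}\otimes\Gamma$ and at $H_5^{[3]}\otimes\Gamma$. By 3.4, $z$ is a boundary in $A^{[3]}\otimes\Gamma$. Observation 2.3 applies with $\mathcal W=(A^{[3]}+A_5)\otimes\Gamma$. ∎

**6.4.** *Case (3).* Here $2$ is a unit. Apply Proposition 5.1 with $j=2$. In weights at most two, $A$ agrees with the free graded-commutative algebra on $A^{[1]}=H_1\oplus kT$.

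We make three reductions, using Corollary 5.2. Factor out the weights greater than five. Next, factor out an acyclic subcomplex of $A^{[5]}$ so that $A^{[5]}=H^{[5]}$. Finally, factor out the kernel of
$$A^{[4]}\to\operatorname{Hom}_k(A^{[1]},A^{[5]}).$$
This map is a surjective quasi-isomorphism, so its kernel is an acyclic DG-ideal. Now $A^{[4]}=H^{[4]}$. This space lies in degrees three and four, and $H_1^4=0$; therefore $A^{[2]}A^{[2]}=0$.

Adjoin to $A\otimes\Gamma$ a variable $S$ with $\partial S=T$. The result is $X=A\otimes U$, where $U=\Gamma\otimes\bigwedge(kS)$. Put
$$\mathcal J=A^{[\ge2]}\otimes U\qquad\text{and}\qquad\mathcal W=A^{[4]}\otimes U .$$
The complex $A^{[0]}\otimes U\to A^{[1]}\otimes U\to A^{[2]}\otimes U$ is the beginning of the Tate resolution of $k$ over the free algebra on $A^{[1]}$. So every class in $\operatorname H_{\ge1}(X)$ is represented in $\mathcal J$. Furthermore,
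$$\mathcal W\subseteq\mathcal J,\qquad\mathcal W\mathcal J=0,\qquad\mathcal J^2\subseteq A^{[5]}\otimes U=\partial\mathcal W. \tag{6.4.1}$$
For the last equality, take the element of $A^{[4]}$ which is dual to $e_0$, and use the fact that $\partial_0:U\to U$ is onto.

The class of $T$ in $\operatorname H_2(A\otimes\Gamma)$ is non-zero, because $A\otimes\Gamma$ has no element of degree three and weight one. So $A\{3\}$ is obtained from $X$ by adjoining further exterior variables of degree three, each of which kills a non-zero class.

Let $S'$ be the first of them. We may take $z=\partial S'$ in $\mathcal J$. Since $\mathcal Wz=0$, the relations (6.4.1) persist when $S'$ is included in $U$. The representability statement persists too. Indeed, let $a+bS'$ be a cycle of positive degree. Then $b$ is a cycle, and it is not a non-zero scalar. After subtracting a boundary, we may assume that $b\in\mathcal J$. Then $bz=\partial w$ with $w\in\mathcal W$. So $bS'\pm w$ is a cycle which differs from $a+bS'$ by a cycle of $X$.

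Repeat this argument for the remaining variables, and apply Observation 2.3. ∎

## 7. Calculations with links.

**Data 7.1.** Let $J$ be a Gorenstein ideal of grade five in $Q$, $M$ be a Tate resolution of $Q/J$, and $G=\operatorname H(M\otimes k)$. The algebra $G$ satisfies Poincaré duality [AG]. We do not require $M_1$ to have minimal rank. Write $\bar a=\partial a$ for $a\in M_1$. Let $[\ ]:M_5\to Q$ be a cocycle which represents a generator of $\operatorname{Ext}^5_Q(Q/J,Q)$.

For $a_0,\dots,a_5\in M_1$, the right side of the following equation is a cycle. So there is a linear map $W:\bigwedge^6M_1\to M_2$ with
$$\partial W(a_0,\dots,a_5)=\sum_i(-1)^i[a_0\cdots\widehat{a_i}\cdots a_5]\,a_i .$$
This is the analogue, in length five, of the higher order multiplication of [P, K4]. If the six brackets lie in $\mathfrak m$, then $W(a_0,\dots,a_5)$ has a class $w(a_0,\dots,a_5)\in G_2$. This is always so when $G_1^5=0$.

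Let $x=x_1,\dots,x_5$ be part of a basis of $M_1$ such that $\bar x$ is a regular sequence. Let $x^i$ denote $x$ with $x_i$ omitted. By [PS2], the link $(\bar x):J$ is generated by
$$f(e_0)=[x]\qquad\text{and}\qquad f(e_i)=\bar x_i\quad(1\le i\le5).$$
The coefficient of $e_0$ identifies the first Koszul homology of these generators with $J/(\bar x)$. For $g\in M_1$, the element $\bar g$ corresponds to the syzygy
$$\sigma_g=\bar ge_0+\sum_{i=1}^5(-1)^i[gx^i]\,e_i .$$
So the link satisfies Data 3.1 if and only if $[x]$ and all of the $[gx^i]$ lie in $\mathfrak m$.

Conversely, let $I$ satisfy Data 3.1, and fix any basis $e_0,\dots,e_5$ of $H_1$. Lift $e_1,\dots,e_5$ to a regular sequence $\bar x$, and put $J=(\bar x):I$. This ideal is Gorenstein. Multiply $[\ ]$ by a unit and add a coboundary, in order to arrange that $[x]$ is a lift of $e_0$. We call the resulting data a *link of $I$*.

**7.2.** Let $\sigma,\sigma'\in K_1$ be cycles, and let $\xi\in\operatorname{Hom}(E,Q)$. The product $\sigma\sigma'$ is a boundary, and so is its contraction $\xi(\sigma)\sigma'-\xi(\sigma')\sigma$. Lift the classes of $\sigma$ and $\sigma'$ to elements $\eta$ and $\eta'$ in a free resolution of $\omega$. Let
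$$y_\xi(\sigma,\sigma')\in V_1$$
be the class of an element whose boundary is $\xi(\sigma)\eta'-\xi(\sigma')\eta$. This class does not depend on the choices, because $\sigma,\sigma'\in\mathfrak mE$. It is a linear function of the image of $\xi$ in $H_1^*$. If $\sigma$ or $\sigma'$ is changed by a boundary of $K$, then it changes by an element of $H_1V_0$.

**Lemma 7.3.** *Consider a link of $I$. Choose $T_g\in F_2$, depending linearly on $g\in M_1$, with $\partial T_g=\sigma_g$. There are maps $\rho:G_{i+1}\to V_i$ with the following properties.*

(a) *The kernel of $\rho$ is spanned by the products of the $x_i$. Up to sign, $\rho$ carries multiplication by $x_i$ to multiplication by $e_i$.*

(b) *$\rho(g)=\sigma_g$ and $\rho(w(g,x))=e_0\sigma_g$.*

(c) *$y_{e_0^*}(\sigma_g,\sigma_{g'})=\rho(gg')$. If $G_1^5=0$, then $y_{e_i^*}(\sigma_g,\sigma_{g'})=\pm\rho(w(g,g',x^i))$ for $i\geq 1$.*

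(d) *$T_{g'}\sigma_g=\rho(w(g',x)g)-e_0\rho(g'g)$. In particular, $\delta(T_g^{(2)})=\rho(w(g,x)g)$.*

(e) *If $H_1^2H_2=0$, then $x_ix_jG_1=0$ and $x_iw(g,x)=0$ in $G_3$.*

*Proof.* Let $K(x)\subseteq M$ be the Koszul subalgebra on $x$. The complex $M/K(x)$, with degrees lowered by one, is a free resolution of $J/(\bar x)=\omega$. Let $\rho$ be induced by the projection.

Multiplication by $e_i$ on $V$ is induced by any null-homotopy of multiplication by $f(e_i)$. For $i\ge1$ we use multiplication by $x_i$. For $i=0$ we use a homotopy which begins with $g\mapsto W(g,x)$. This proves (a) and (b). Assertion (c) follows by computing the boundaries of $gg'$ and $W(g,g',x^i)$ modulo $K(x)$.

For (d), write $\sigma_{g'}=\bar g'e_0+\sum s_ie_i$. The product $T_{g'}\sigma_g$ is the class of any element of $M/K(x)$ with boundary
$$\bar g'\,W(g,x)+\sum s_ix_ig .$$
The choice of homotopies does not matter here, since $\sigma_{g'}\in\mathfrak mE$. The product $e_0\rho(g'g)$ is the class of any element with boundary
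$$[x]\,g'g-\bar g'\,W(g,x)+\bar g\,W(g',x).$$
The sum of these two boundaries is $\partial(W(g',x)g)$. This gives the first formula. The second follows from Lemma 4.1(c).

For (e), observe that $H_1^4=0$, so $\beta:V_3\to\bigwedge^4H_1$ is onto. Its composition with contraction by $e_0^*$ is the map $V_3\to\operatorname{Tor}_3(Q/(\bar x),k)$ induced by $J/(\bar x)\subseteq Q/(\bar x)$. Hence this map is onto. So every product of three of the $x_i$ vanishes in $G_3$, and $\rho$ is injective on $G_3$. The elements in question are carried into $H_1^2V_0$, which is zero by 4.2(ii). ∎

## 8. The fourth case of Theorem 3.3.

Throughout this section, $H_1^2H_2=0$ and $T^2=0$ for all $T\in H_2$.

**Lemma 8.1.** *$H_2H_2=0$.*

*Proof.* Suppose not. Then $T^{(2)}\ne0$ in $H_4$ for some $T\in F_2$. Apply Proposition 5.1 with $j=2$. By Corollary 5.2 and the standing hypotheses, $H_2H_2=TH_2^{[3]}\subseteq H_4^{[4]}$.

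Let $e\in H_1$ be non-zero, and take a link of $I$ with $e_1=e$. Modulo $H_1^2$, the class $T$ equals some $T_g$. By Lemma 7.3(d) and (e), $eT\delta(T)=0$. Thus the functional $\delta(T)$ vanishes on $eTH_2^{[3]}\subseteq H^{[5]}$, and so $eTH_2^{[3]}=0$. Corollary 5.2(c) now gives $TH_2^{[3]}=0$, a contradiction. ∎

It remains to control $H_2H_3\subseteq H_5$. In the next two lemmas $k$ is infinite. Together they establish the following statement.

> $(*)$ There is a non-empty Zariski open set of elements $e\in H_1$ such that every $\sigma\in V_0$ with $e\sigma=0$ satisfies $H_2\sigma=0$.

By Lemma 4.1(a), the equation $H_2\sigma=0$ says that the functional $\sigma\in H_5^*$ vanishes on $H_2H_3$.

**Lemma 8.2.** *If some link of $I$ has $G_1^3\ne0$, then $(*)$ holds.*

*Proof.* Choose a non-zero product $a_1a_2a_3\in G_1^3$. If possible, choose $a_1$ in the span of the $x_i$. In that event, change basis so that $a_1=x_1$, and put $p=1$. Otherwise put $p=0$.

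*We first deform $J$.* By 2.4, we may assume that $\bar a_1,\bar a_2,\bar b_1,\bar b_2,\bar b_3$ is a regular sequence, with each $\bar b_i\in\mathfrak mJ$. Let $\tilde I$ be the link of $J$ by this sequence, computed from a Tate resolution in which the sequence is part of a basis. The $b_i$ vanish in $G_1$. So $\tilde I$ satisfies Data 3.1, and its map $\tilde\rho$ is injective on $G_3$. Hence
$$\tilde\delta(a_1a_2T_{a_3})=\pm\tilde\rho(a_1a_2a_3)\ne0,$$
and $a_1a_2T_{a_3}\notin\tilde H_1^4$.

Apply Proposition 5.1 to $\tilde I$, with $j=1$, with $Y$ spanned by $a_1,a_2$, and with $E'$ spanned by the other four generators. Link back, as in 2.5, to obtain a graded deformation $J_u$ of $J$.

By Corollary 5.2, $\tilde V_0=\tilde H_2/\tilde H_1^2$ is spanned by $T_{a_3}$, of weight one, and by elements of weight two. Taking the coefficient of $e_0$ lowers weights by one. So $J_u$ is generated by three elements of weight zero, which specialize to $\bar a_1,\bar a_2,\bar a_3$, and by elements of weight one.

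The link of $J_u$ by a homogeneous regular sequence of total weight $n$ has one further generator. Its weight is $n-c$, where $c$ does not depend on the sequence. The ideal $\tilde I_u$ shows that $c=2$.

*We next deform $I$.* If $p=0$, then $x_iG_1^2=0$, so each $x_i$ lies in $G_1^{[1]}$. If $p=1$, then $x_ix_1G_1=0$ by Lemma 7.3(e). After subtracting multiples of $x_1$, we may then assume that $x_i\in G_1^{[1]}$ for $i>1$.

Thus, for $i>p$, the element $\bar x_i$ is the sum of an element of $\mathfrak m(\bar a_1,\bar a_2,\bar a_3)$ and the specialization of an element of $J_u$ of weight one. Adjoin new variables of weight one for the coefficients in $\mathfrak m$. Then $\bar x_i$ lifts to an element of weight one.

Linking gives a graded deformation of $I$. It has $p$ generators of weight zero, $5-p$ generators of weight one, and one generator of weight $3-p$. So $\nu=8-2p$, and all weights of $V$ are at least $3-p$. By Lemma 4.1(a), all weights of $H_5$ are at most $5-p$.

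Since $H_1^2H_3=0$ and $H_2H_1^3=0$, a product in $H_2H_3$ depends only on the images of its factors under $\delta$. So all weights of $H_2H_3$ are at least $6-2p$. If $p=0$, then $H_2H_3=0$ and $(*)$ holds.

Let $p=1$. Then $H_2H_3$ has weight four, and it is annihilated by $V_0^{[\ge3]}$. The space $V_0^{[2]}$ is spanned by $\sigma_{a_2}$ and $\sigma_{a_3}$. Multiplication by $e_1$ is injective on this space. Indeed, if $a$ is a non-zero combination of $a_2$ and $a_3$, then $x_1aG_1\neq0$; so $x_1a\notin\ker\rho$, by Lemma 7.3(a) and (e). Therefore, if $e\in H_1$ has a non-zero component of weight zero and $e\sigma=0$, then $\sigma\in V_0^{[\ge3]}$. This proves $(*)$. ∎

**Lemma 8.3.** *If every link of $I$ has $G_1^3=0$, then $(*)$ holds.*

*Proof.* Let $e_0\in H_1$ be non-zero, and let $\sigma'$ be a cycle in $K_1$ with $e_0\sigma'=0$ in $V_1$. Suppose that $T\sigma'\ne0$ for some $T\in F_2$. We derive a contradiction. Put $\sigma=\partial T$, and write $\sigma'=\partial T'$. Lemmas 4.1(c) and 8.1 give $T'\sigma=-T\sigma'\ne0$.

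*Step 1. A scalar identity.* Consider the bilinear function $(e,\xi)\mapsto e\,y_\xi(\sigma,\sigma')$ from $H_1\times H_1^*$ to $V_2$. It depends only on the classes of $\sigma$ and $\sigma'$ in $\omega$, because $H_1^2V_0=0$.

If $\xi\neq0$ and $\xi(e)=0$, take a link whose regular sequence spans $\ker\xi$. By Lemma 7.3(c), the value lies in $\rho(G_1^3)=0$. A bilinear function with this property has the form
$$e\,y_\xi(\sigma,\sigma')=\xi(e)\,c,\qquad\text{for some }c\in V_2. \tag{8.3.1}$$

Now fix a link with the given $e_0$. Choose $M$ so that $x,g,g'$ is part of a basis of $M_1$, where $\sigma_g$ and $\sigma_{g'}$ have the same classes in $\omega$ as $\sigma$ and $\sigma'$. By Lemma 7.3(a) and (b),
$$w(g',x)\ \text{lies in the span of the products }x_ix_j. \tag{8.3.2}$$
In particular, $G_1w(g',x)=0$. Lemma 7.3(c) and (d) now give $T'\sigma=c$. So $c\neq0$.

*Step 2. The choice of a second link.* Let $U$ be the seven-dimensional subspace of $M_1\otimes k$ with basis $x,g,g'$, and identify $\bigwedge^7U$ with $k$. The map $\rho$ is injective on $G_3$. By (8.3.1) and Lemma 7.3(c), the product $x_1w(g,g',x^i)$ is non-zero for $i=1$ and zero for $i>1$.

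Choose $r\in G_3^*$ which does not vanish on $x_1w(g,g',x^1)$. Define an endomorphism $\Phi$ of $U$ by
$$\Phi(a)\wedge b=r(a\,w(b)),\qquad\text{for }a\in U\text{ and }b\in\textstyle\bigwedge^6U .$$
By the preceding paragraph and Lemma 7.3(e), $\Phi(x_1)=\theta x_1$ with $\theta\ne0$. By (8.3.2), the image of $\Phi$ lies in the span $U_0$ of $x$ and $g'$.

Since $\theta$ is an eigenvalue of $\Phi|_{U_0}$, there is a $\Phi$-stable hyperplane $U_1$ of $U_0$ such that $\Phi$ acts on $U_0/U_1$ as $\theta$. Choose $b\in U_0\smallsetminus U_1$. The eigenvalues of $\Phi$ on $U/U_1$ are $\theta$ and $0$, so we may choose $a\in U\smallsetminus U_0$ with $\Phi(a)\in U_1$.

Lift a basis of $U_1$ to a sequence $\tilde x$ in $M_1$ whose image in $J$ is regular. Let $\tilde I$ be the corresponding link of $J$. It satisfies Data 3.1, because $G_1^5=0$. From now on, the elements $T_h$ of Lemma 7.3 refer to $\tilde I$.

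*Step 3. Products in $\tilde H$.* The map $\tilde\rho$ is injective on $G_3$, so $r$ extends to $\tilde V_2$. Put $\lambda=r\circ\tilde\delta\in\tilde H_4^*$. Then $\lambda(\tilde H_1^4)=0$.

For $h\in U$, Lemma 7.3 shows that $\tilde\delta(\tilde H_1^2T_h)=\tilde\rho(U_1w(h,\tilde x))$. Since $U_1$ is $\Phi$-stable, it follows that $\lambda(\tilde H_1^2T_h)=0$. Lemma 7.3(d) gives
$$\lambda(T_h^{(2)})=\Phi(h)\wedge h\wedge\tilde x .$$
For $h=sa+tb$, with $s,t\in k$, this is a fixed non-zero multiple of $st$. Put $\tilde T=T_{a+b}$ and $z=\tilde T\,T_b$. Then
$$\lambda(\tilde T^{(2)})\ne0\qquad\text{and}\qquad\lambda(z)\ne0 .$$
So Proposition 5.1 applies to $\tilde I$ and $\tilde T$, with $j=2$. We use the resulting weights on $\tilde H$.

We claim that $\tilde H_1z=0$. By Lemma 7.3(d), $\tilde\delta(z)\in\tilde\rho(G_1G_2)$. Poincaré duality and the equation $G_1^3=0$ give $G_1^2G_2=0$. Also, $\tilde\delta$ is injective on $\tilde H_5$, by 4.2(i). So $z$ is killed by $\tilde e_1,\dots,\tilde e_5$.

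Next, $w(b,\tilde x)$ is a scalar multiple of $w(g',x)$. By (8.3.2), it lies in the image of $\bigwedge^2U_0=\bigwedge^2U_1\oplus (U_1\wedge b)$. By Lemma 7.3(a) and (b), there is an element $e\in\tilde e_0+\sum_{i\ge1}k\tilde e_i$ with $e\,\tilde\delta(T_b)=0$. In other words,
$$eT_b\in\tilde H_1^3. \tag{8.3.3}$$
So $ez\in\tilde H_1^3\tilde T\subseteq\tilde H_5^{[4]}=0$. The claim is proved.

*Step 4. The contradiction.* The right side of (8.3.3) has weight three, while $e\tilde T$ is non-zero of weight two. So $T_b$ has no component of weight one. By Corollary 5.2(c), $T_b=b_2+b_3$ with $b_2\in\tilde H_1^2$ and $b_3\in\tilde H_2^{[3]}$.

The component $\tilde Tb_3$ of $z$ lies in $\tilde H_4^{[4]}$ and is killed by $\tilde H_1$. Hence it is zero. Thus $z\in\tilde H_1^2\tilde T$ and $\lambda(z)=0$, which contradicts Step 3. ∎

**8.4.** *The proof of Theorem 3.3 in case (4).* We first show that
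$$H_2H_3\otimes\Gamma\subseteq\varepsilon(H_4\otimes\Gamma). \tag{8.4.1}$$
This statement is unaffected by an extension of $k$. So, to prove it, we may pass to a faithfully flat extension of $Q$ whose maximal ideal is generated by $\mathfrak m$ and whose residue field is infinite.

The graded dual of $\Gamma$ is a polynomial ring $k[\chi_0,\dots,\chi_5]$. The annihilator of $\varepsilon(H_4\otimes\Gamma)$ consists of those $\sigma(\chi)\in V_0\otimes k[\chi]$ with $(\sum\chi_ae_a)\,\sigma(\chi)=0$. By $(*)$, the values of such a polynomial on a dense set vanish on $H_2H_3$. Hence all of its coefficients vanish on $H_2H_3$. This proves (8.4.1).

Assume that $A_i=0$ for $i>5$. By 4.2(iv), every class of positive degree is represented by a homogeneous cycle in $A_{\ge2}\otimes\Gamma$. Since $\Gamma$ lies in even degrees, such a cycle has the form $z_2+z_4$ or $z_3+z_5$, with $z_i\in A_i\otimes\Gamma$. The coefficients of $z_2$ and $z_3$ are cycles of $A$.

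A non-zero product of two such cycles is $z_2z_2'$ or $z_2z_3'$. The first is the boundary of an element of $A_5\otimes\Gamma$, by Lemma 8.1. The second lies in $H_2H_3\otimes\Gamma$, and it is the boundary of an element of $A_4\otimes\Gamma$, by (8.4.1). Observation 2.3 applies with $\mathcal W=A_{\ge4}\otimes\Gamma$. This completes the proof of Theorem 3.3. ∎

## 9. The proof of Theorem 3.2.

The Koszul complexes of $R$ and of its completion are quasi-isomorphic. So we may assume that $R=Q/I$, with $I\subseteq\mathfrak m^2$. If the codimension is five, then the assertion about the level is Theorem 3.3, together with the remark which follows it.

Suppose that the codimension is less than five. The ring $R'=R[[z]]/(z^2)$ is an almost complete intersection whose codimension is greater by one. Let $B$ and $B'$ be the Koszul complexes of $R$ and $R'$, and let $\zeta\in B'_1$ be the variable with $\partial\zeta=z$.

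If a variable is adjoined to $B'$ in order to kill the cycle $z\zeta$, then the result maps quasi-isomorphically onto $B$. Hence $B'\{r\}$ and $B\{r\}$ are quasi-isomorphic for $r\ge2$. The trivial Massey operations constructed above are defined on $A\{2\}$ or $A\{3\}$. So the assertion about the level follows by descending induction on the codimension.

The common denominator exists by Avramov's theorem, which is stated in 2.2. ∎
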